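\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\aD}{\alpha_\mathrm{DFT}}
\newcommand{\aM}{\alpha_\mathrm{MCT}}

\begin{document}

\title{A universal ratio linking density functional and mode coupling localization in hard sphere glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Density functional theory (DFT) and mode coupling theory (MCT) each assign a mass localization parameter $\alpha$ to a glass. For hard spheres the two values have been found numerically to be of similar size. We determine their relation in the limit of a large contact value $g$ of the pair correlation function. The MCT equations are treated with their full wave vector dependence, without the Gaussian or Vineyard approximations. We prove that they have a glass solution, and that the collective and self nonergodicity parameters converge after rescaling to one function $F$. This function is the unique nonzero solution of an equation with no parameters, and it is not a Gaussian. When the DFT sites have the structure of the liquid, $\aM/\aD$ converges to the universal constant $R=(4/\pi)\int_0^\infty F^2dx$, and $0.40<R<0.541$. The result covers the Percus-Yevick structure factor and a class of structures approaching jamming. For Percus-Yevick input and a random lattice with a fixed gap between the spheres, we show that the agreement of the two theories is lost as $g$ grows.
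\end{abstract}

\maketitle

\section{Introduction}

In a dense supercooled liquid each particle stays for a long time in the cage formed by its neighbors. On such time scales the system is an amorphous solid, and its simplest characteristic is the size of the cage. This size can be computed from the structure of the liquid by a thermodynamic route or by a dynamic one.

The thermodynamic route is density functional theory (DFT) \cite{RY}. The density is written as a sum of Gaussian profiles $e^{-\alpha r^2}$ placed on an amorphous lattice. A local minimum of the free energy then selects the localization parameter $\aD$ \cite{SSW,KD}.

The dynamic route is mode coupling theory (MCT) \cite{BGS,Gotze}. In its nonergodic state the collective and self density correlations decay to nonzero limits $f(q)$ and $f_s(q)$. The long time limit of the tagged particle memory function acts as a spring constant and defines $\aM$.

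Kirkpatrick and Wolynes \cite{KW} connected the two routes by assuming a Gaussian $f_s$ and using the Vineyard approximation for $f$. Premkumar, Bidhoodi and Das \cite{PBD} instead solved the wave vector dependent equations numerically. They found $\aM$ close to the sharply localized DFT minimum on a Bernal lattice, for a chosen value of the lattice scaling parameter.

What is known analytically about the deep hard sphere glass in MCT rests on the Gaussian closure. With this closure Schweizer and Yatsenko \cite{SY} obtained a localization length proportional to $1/(\eta g^2)$, where $\eta$ is the packing fraction and $g$ the contact value. Ikeda and Berthier \cite{IB} found the same power of $g$ in numerical solutions of the full equations near jamming, and explained it by the Gaussian closure. That closure is uncontrolled, and in high dimensions it is known to fail \cite{IM,SS}. The idea of a large wave number scaling limit in which $f=f_s$ was used by Bergenholtz and Fuchs \cite{BF} for short ranged attractions.

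Here we solve the comparison problem for $g\to\infty$ in three dimensions, with no closure of the MCT equations. We prove the existence of the glass solution without a wave number cutoff, identify its limiting shape, and obtain the limit of $\aM/\aD$. The $g^{-2}$ law for the localization length thereby becomes a theorem about the full equations, with a universal amplitude.

The paper is arranged as follows. Section II treats the density functional model and states the conditions on the liquid structure. Section III analyzes the mode coupling equations. In Section IV the two are linked. Section V gives explicit bounds on the ratio, verifies the conditions for two families of structures, and treats the Bernal lattice. A discussion follows. The sphere diameter is the unit of length throughout.

\section{The thermodynamic model}

\subsection{Density functional theory}

Let $\rho=6\eta/\pi$ be the density, and let $h$, $c$ and $S$ be the total correlation function, direct correlation function and structure factor of the liquid. Thus $S(k)=1+\rho h(k)=1/[1-\rho c(k)]$. Place a profile $\phi_\alpha(r)=(\alpha/\pi)^{3/2}e^{-\alpha r^2}$ on each site of a lattice with pair distribution $g_s(R)$. For sharply localized profiles the Ramakrishnan-Yussouff free energy per particle, in units of $k_BT$ and up to a constant, is
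\be\label{free}
{\cal F}(\alpha)=\frac32\ln\alpha-\frac{\theta}{2}\,c_\alpha(0)-\frac{\rho}{2}\int d{\bf R}\,g_s(R)\,c_\alpha(R).
\ee
Here $c_\alpha$ is the convolution of $c$ with $\phi_{\alpha/2}$. The interaction of a profile with itself is kept if $\theta=1$ and omitted if $\theta=0$. We take Eq.~(\ref{free}) as the definition of the model.

Ref.~\cite{PBD} uses $\theta=1$ and a rescaled Bernal lattice; we return to that choice in Sec.~V\,D. The choice with no adjustable parameter gives the sites the structure of the liquid, $g_s=1+h$. With $\theta=1$ the excess term would then be a Gaussian average of $h$ inside the core, where $h$ is constant. We therefore take $\theta=0$. Using $c(S-1)=\rho c^2S$ we find
\be\label{stat}
\alpha{\cal F}'(\alpha)=\frac32\left[1-\frac{1}{2\alpha}\int_0^\infty dk\,w(k)\,e^{-k^2/2\alpha}\right],\qquad
w(k)=\frac{\rho}{6\pi^2}k^4c(k)^2S(k).
\ee
The vanishing of this expression is the density functional equation of Kirkpatrick-Wolynes type \cite{KW,IM}. We denote by $\aD$ the largest local minimizer of this ${\cal F}$.

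\subsection{Strong coupling}

The jump of $c(r)$ at contact gives $c(k)\simeq4\pi g\cos k/k^2$ at large $k$. The relevant wave number is
\be
\Lambda=\frac43\rho g^2=\frac8\pi\eta g^2 .
\ee
Consider a sequence of liquids, labeled by an index $n$ that we usually suppress. Each has a positive, bounded and continuous $S$. We call the sequence \emph{strongly coupled} if $\Lambda\to\infty$ and there are wave numbers $\kappa=o(\Lambda)$ such that
\begin{align}
&\sup_{k\ge\kappa}\left\{|S(k)-1|+\left|\frac{k^2c(k)}{4\pi g}-\cos k\right|\right\}\to0, \label{C1}\\
&\int_0^\kappa w\,dk=o(\Lambda^2),\qquad \int_0^\kappa k^2S\,dk=o(\Lambda^3). \label{C2}
\end{align}
These conditions allow $S$ to have arbitrarily high peaks below $\kappa$. They are verified in Secs.~V\,B and V\,C. In Secs.~II--IV we consider such a sequence and take $n$ large. The letter $C$ denotes constants independent of $n$.

By Eq.~(\ref{C1}), $w(k)=2\Lambda[\cos^2k+o(1)]$ uniformly for $k\ge\kappa$. Equation (\ref{C2}) and the Riemann-Lebesgue lemma then give, for every bounded integrable function $u$,
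\be\label{rad}
\Lambda^{-2}\int_0^\infty w(k)\,u(k/\Lambda)\,dk\to\int_0^\infty u(x)\,dx .
\ee

\subsection{The optimum width}

Put $y=2\alpha/\Lambda^2$. The bracket in Eq.~(\ref{stat}) is $1-I_n(y)/y$, where
\[
I_n(y)=\Lambda^{-2}\int_0^\infty w(k)\,e^{-k^2/\Lambda^2y}\,dk .
\]
By Eq.~(\ref{rad}), $I_n(y)\to\sqrt{\pi y}/2$. The convergence is locally uniform because $I_n$ is monotone and the limit is continuous. Also $I_n(y)\le1+C\sqrt y$ for all $y$. So for any small $a>0$ and large $n$, ${\cal F}'<0$ at $y=\pi/4-a$ and ${\cal F}'>0$ for all $y\ge\pi/4+a$. Hence $\aD$ exists and
\be\label{aD}
\aD=\frac\pi8\Lambda^2\,[1+o(1)]=\frac8\pi\eta^2g^4\,[1+o(1)] .
\ee

\section{The dynamic approach}

\subsection{Nonergodicity parameters}

The standard MCT equations for the long time limits are \cite{BGS,Gotze}
\be\label{nep}
f=\frac{m}{1+m},\qquad f_s=\frac{m_s}{1+m_s},
\ee
with memory functions
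\begin{align}
m(q)&=\frac{\rho S(q)}{2q^2}\int\frac{d{\bf k}}{(2\pi)^3}S(k)S(p)\left[\hat{\bf q}\cdot{\bf k}\,c(k)+\hat{\bf q}\cdot{\bf p}\,c(p)\right]^2f(k)f(p),\label{m}\\
m_s(q)&=\frac1{q^2}\int_0^\infty dk\,w(k)f(k)\,\langle f_s(p)\rangle .\label{ms}
\end{align}
Here ${\bf p}={\bf q}-{\bf k}$, $\mu=\hat{\bf q}\cdot\hat{\bf k}$, and $\langle X\rangle=\frac32\int_{-1}^1\mu^2X\,d\mu$ is a normalized angular average. The localization parameter is
\be\label{aM}
\aM=\frac12\int_0^\infty w(k)f(k)f_s(k)\,dk .
\ee
This is the definition of Ref.~\cite{PBD} with the standard vertex, that is, with the additional damping factor of that work set to one.

First impose a cutoff: $f$ and $f_s$ vanish for $q>k_c$, and Eq.~(\ref{nep}) holds for $0<q\le k_c$. The memory functions increase with $f$ and $f_s$. Iteration from $f=1$ therefore decreases to a solution, and this solution lies above every \emph{subsolution}, by which we mean a function with $f\le m/(1+m)$. Given this $f$, the same construction yields $f_s$. We always mean these maximal solutions. On a finite grid they are known to be the long time limits of the dynamics \cite{GS}.

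A solution for one cutoff is a subsolution for any larger one, so $f$ and $f_s$ increase with $k_c$. For $k_c=\infty$ we define them as the limits, which solve Eq.~(\ref{nep}) by monotone convergence. The next step shows that these limits decay at large $q$.

\subsection{A bound independent of the cutoff}

Let $\Omega$ be the region where $k<\kappa$ or $p<\kappa$. Fix $a>0$ and let $q\ge a\Lambda$, so that $q\ge2\kappa$. We use $(A+B)^2\le2A^2+2B^2$ in Eq.~(\ref{m}), together with the symmetry between ${\bf k}$ and ${\bf p}$. This gives
\be\label{split}
q^2m(q)\le2S(q)\int_0^\infty dk\,w(k)f(k)\langle S(p)f(p)\rangle ,
\ee
and the same inequality holds with both sides restricted to $\Omega$.

If $k<\kappa$ then $p>\kappa$ and $S(p)\le2$. If $p<\kappa$ then $k\ge q/2\ge\kappa$ and $w(k)\le C\Lambda$. Since $\int dk\,\langle\cdot\rangle=(3/4\pi)\int d{\bf k}\,\mu^2k^{-2}(\cdot)$, the contribution of $\Omega$ to $q^2m(q)$ is at most
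\be\label{omega}
C\int_0^\kappa w\,dk+\frac{C\Lambda}{q^2}\int_0^\kappa p^2S(p)\,dp=o(\Lambda^2).
\ee
This holds uniformly in $q\ge a\Lambda$ and in $0\le f\le1$. Outside $\Omega$ the right side of Eq.~(\ref{split}) is at most $C\Lambda\|f\|$, where $\|f\|=\int_0^\infty f\,dq$.

Take $k_c$ finite and put $t=\|f\|/\Lambda<\infty$. For $q\ge\Lambda$ we have shown that $f\le m\le\Lambda^2(1+Ct)/q^2$. Integrating this, with $f\le1$, gives $t\le1+2\sqrt{1+Ct}$. Thus $t$ is bounded independently of $n$ and $k_c$. Equation (\ref{ms}) then gives $q^2m_s\le\int wf\,dk\le C\Lambda^2$. We conclude that
\be\label{apriori}
f(\Lambda x),\ f_s(\Lambda x)\le\min(1,C/x^2).
\ee
The bound passes to $k_c=\infty$, and it makes $\aM$ finite.

\subsection{Scaled memory functions}

For functions on $(0,\infty)$ define
\be\label{Delta}
\Delta[U,V](x)=\int_0^\infty dk\,U(k)\left\langle V\!\left(\sqrt{x^2+k^2-2xk\mu}\right)\right\rangle ,
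\ee
and write $\Delta[U]=\Delta[U,U]$. Let $M_n[U](x)$ and $M_n^s[U](x)$ be the values of $m$ and $m_s$ at $q=\Lambda x$ when both $f$ and $f_s$ are replaced by $U(\cdot/\Lambda)$.

\medskip\noindent{\bf Lemma 1.} \emph{Let $U$ be measurable, with $0\le U\le\min(1,C/x^2)$. For each $x>0$, both $M_n[U](x)$ and $M^s_n[U](x)$ converge to $\Delta[U](x)/x^2$. If $U$ is a multiple of the indicator function of $[b,2b]$, $b>0$, the convergence is uniform on $[b,2b]$.}

\medskip\noindent\emph{Proof.} For $M_n^s$, apply Eq.~(\ref{rad}) to $u(k)=U(k)\langle U(p)\rangle$.

For $M_n$, the region $\Omega$ is negligible by Eq.~(\ref{omega}). Outside it we insert Eq.~(\ref{C1}) and measure wave vectors in units of $\Lambda$. The errors are bounded by $o(1)$ times the integral of $(k^{-2}+p^{-2})U(k)U(p)$, which is finite. The rescaled region $\Omega$ shrinks to two points and can be restored by dominated convergence. With $\mu'=\hat{\bf q}\cdot\hat{\bf p}$ we obtain
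\be
M_n[U](x)=\frac{3}{4\pi x^2}\int d{\bf k}\left[\frac{\mu\cos\Lambda k}{k}+\frac{\mu'\cos\Lambda p}{p}\right]^2U(k)U(p)+o(1).
\ee
Now use $k$ and $p$ as coordinates, so that $d{\bf k}=(2\pi/x)kp\,dk\,dp$ on $|k-p|\le x\le k+p$. The factors $\cos2\Lambda k$, $\cos2\Lambda p$ and $\cos\Lambda(k\pm p)$ multiply fixed integrable functions, and their contributions vanish by the Riemann-Lebesgue lemma. The remaining terms are $\mu^2/2k^2$ and $\mu'^2/2p^2$. They contribute equally, and their sum gives $\Delta[U]/x^2$.

For the indicator function, $\Omega$ does not contribute at large $n$. The integrable functions above depend continuously on $x\in[b,2b]$ in the $L^1$ norm. The Riemann-Lebesgue lemma holds uniformly on such a compact family. $\square$

\subsection{The scaling equation}

Lemma 1 leads to an equation with no parameters,
\be\label{scal}
F=T[F],\qquad T[F](x)=\frac{\Delta[F](x)}{x^2+\Delta[F](x)} .
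\ee
The map $T$ preserves order. Let ${\cal C}$ be the class of nonincreasing integrable functions from $(0,\infty)$ to $[0,1]$. The symmetry $(k,\mu)\to(-k,-\mu)$ turns Eq.~(\ref{Delta}) into an average of one dimensional convolutions:
\be\label{line}
\Delta[U,V](x)=\frac12\left\langle\int_{-\infty}^\infty dk\,U(|k|)\,V\!\left(\sqrt{(k-x\mu)^2+x^2(1-\mu^2)}\right)\right\rangle .
\ee
For $V\in{\cal C}$ this has three consequences.

(a) $\Delta[V]$ is continuous on $[0,\infty)$, by dominated convergence. It is also nonincreasing. Indeed, the transverse shift $x^2(1-\mu^2)$ lowers the integrand, and a convolution of even functions that decrease away from the origin has the same property. Hence $T[V]$ is nonincreasing.

(b) For bounded $D\ge0$, both $\Delta[D,V]$ and $\Delta[V,D]$ are at most $\|V\|\sup D$.

(c) If $V\ge T[V]$ and $V\not\equiv0$, then $\Delta[V]>0$ on $[0,\infty)$. For if $V>0$ on $(0,b)$, the region $k\approx x/2$, $\mu\approx1$ makes $\Delta[V]$, and hence $V$, positive on $(0,2b)$.

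Equation (\ref{scal}) always has the solution $F=0$, and order preserving equations of this kind often have several others. The following comparison principle excludes this. Its proof adapts the sliding method \cite{BN}, with dilations in place of translations.

\medskip\noindent{\bf Lemma 2.} \emph{Let $U,V\in{\cal C}$, with $U\le T[U]$, $V\ge T[V]$ and $V\not\equiv0$. Then $U\le V$. In particular, Eq.~(\ref{scal}) has at most one nonzero solution in ${\cal C}$.}

\medskip\noindent\emph{Proof.} For $L\ge1$ put $V_L(x)=V(x/L)$. Then $\Delta[V_L](x)=L\,\Delta[V](x/L)$, and $V\ge T[V]$ gives
\be\label{dil}
V_L(x)\ge\frac{L^2\Delta[V](x/L)}{x^2+L^2\Delta[V](x/L)}\ge T[V_L](x).
\ee
Fix $X$ with $X^2>2\|U\|$. We claim that $U\le V_L$ everywhere, provided that
\be\label{crit}
\Delta[U](x)\le L^2\Delta[V](x/L)\qquad\text{for }0\le x\le X .
\ee
On $(0,X]$ this follows at once from $U\le T[U]$ and Eq.~(\ref{dil}). Put $W=\min(U,V_L)$ and $D=U-W$, so that $D=0$ on $(0,X]$. For $x>X$ we use $V_L\ge T[V_L]\ge T[W]$ and (b) to get
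\[
U-V_L\le T[U]-T[W]\le\frac{\Delta[D,U]+\Delta[W,D]}{x^2}\le\frac{2\|U\|}{X^2}\sup D .
\]
The coefficient of $\sup D$ is less than one. Hence $D=0$, which proves the claim.

By (a) and (c), Eq.~(\ref{crit}) holds for large $L$. Let $L_0$ be the infimum of those $L\ge1$ for which $U\le V_L$. Each such $L$ satisfies $\Delta[U](x)\le L\,\Delta[V](x/L)$. By continuity,
\be\label{L0}
\Delta[U](x)\le L_0\,\Delta[V](x/L_0)\qquad\text{for all }x\ge0 .
\ee
Suppose $L_0>1$. Then $L_0<L_0^2$, so Eq.~(\ref{crit}) holds strictly at $L=L_0$ on the compact interval $[0,X]$. It therefore holds for slightly smaller $L$, contradicting the definition of $L_0$. Thus $L_0=1$, and Eq.~(\ref{L0}) gives $U\le T[U]\le T[V]\le V$. $\square$

\section{Linking DFT with MCT}

We can now compare the two descriptions of the localized state.

\medskip\noindent{\bf Theorem.} \emph{Equation (\ref{scal}) has exactly one nonzero solution $F$ in ${\cal C}$. Consider any strongly coupled sequence of liquids, with cutoffs such that $k_c/\Lambda\to\infty$; the value $k_c=\infty$ is allowed. For large $n$ the MCT solutions $f$ and $f_s$ are nonzero, and for every $x>0$}
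\be\label{conv}
f(\Lambda x)\to F(x),\qquad f_s(\Lambda x)\to F(x).
\ee
\emph{Moreover,}
\be\label{ratio}
\frac{\aM}{\aD}\to R=\frac4\pi\int_0^\infty F(x)^2dx,\qquad 0.40<R<0.541 .
\ee

\medskip\noindent\emph{Proof.} We first show that the system is a glass. Let $G_b$ equal $1/2$ on $[b,2b]$ and zero elsewhere. The function $\Delta[G_1]$ is continuous and positive on $[1,2]$, and $\Delta[G_b](x)=b\,\Delta[G_1](x/b)$. We can therefore fix a small $b$ such that $\Delta[G_b](x)\ge2x^2$ on $[b,2b]$.

By Lemma 1, $M_n[G_b]\ge1$ and $M_n^s[G_b]\ge1$ on this interval for large $n$. So $G_b(q/\Lambda)$ is a subsolution of the collective equation and lies below $f$. It is then a subsolution of the self equation as well. Thus
\be\label{lower}
f(\Lambda x),\ f_s(\Lambda x)\ge G_b(x).
\ee

Next we pass to the limit through upper and lower envelopes, as in the method of Ref.~\cite{BP}. Define
\[
U_j(x)=\sup_{n\ge j}\max\{f(\Lambda x),f_s(\Lambda x)\},\qquad
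V_j(x)=\inf_{n\ge j}\min\{f(\Lambda x),f_s(\Lambda x)\},
\]
and let $U$ and $V$ be their monotone limits as $j\to\infty$. All these functions obey the bound (\ref{apriori}).

For $n\ge j$, the actual memory functions at $q=\Lambda x$ lie between their values on $V_j$ and on $U_j$. For fixed $x$, the wave number $\Lambda x$ is eventually below the cutoff. Letting $n\to\infty$ and using Lemma 1 gives $U\le T[U_j]$ and $V\ge T[V_j]$. Dominated convergence in $j$ then gives
\be\label{subsup}
U\le T[U],\qquad V\ge T[V].
\ee
By Eq.~(\ref{lower}), $V\ge T[G_b]$. Since $\Delta[G_b](x)\to b/4$ as $x\to0$, we have $V\ge1/2$ near the origin.

The functions $U$ and $V$ are not yet known to be monotone. Put $U^+(x)=\sup_{x'\ge x}U(x')$ and $V^-(x)=\inf_{x'\le x}V(x')$. Both belong to ${\cal C}$, and $V^-\not\equiv0$. For $x'\ge x$, property (a) gives
\[
U(x')\le T[U^+](x')\le T[U^+](x),
\]
so $U^+\le T[U^+]$. In the same way $V^-\ge T[V^-]$. Lemma 2 now yields
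\[
U\le U^+\le V^-\le V\le U .
\]
All four functions are equal to one nonzero $F\in{\cal C}$, which solves Eq.~(\ref{scal}) by Eq.~(\ref{subsup}). This proves Eq.~(\ref{conv}). It also proves that $F$ exists, since strongly coupled sequences exist (Sec.~V\,B). Uniqueness is Lemma 2.

Finally, in Eq.~(\ref{aM}) the product $ff_s$ lies between $V_j^2$ and $U_j^2$. Applying Eq.~(\ref{rad}) and then letting $j\to\infty$, we obtain
\be\label{aMlim}
\aM=\frac{\Lambda^2}{2}\left[\int_0^\infty F^2dx+o(1)\right]=\frac{8}{\pi}\eta^2g^4\,[R+o(1)] .
\ee
Division by Eq.~(\ref{aD}) gives the limit in Eq.~(\ref{ratio}). The bounds on $R$ are proved in Sec.~V\,A. $\square$

\section{Explicit results}

\subsection{Bounds on the ratio}

By Lemma 2, a subsolution in ${\cal C}$ lies below $F$, and a nonzero supersolution in ${\cal C}$ lies above it. We construct one of each. For two Gaussians, Eq.~(\ref{line}) gives
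\be\label{gauss}
\Delta[e^{-b_1x^2},e^{-b_2x^2}]=\frac12\sqrt{\frac{\pi}{b_1+b_2}}\left\langle\exp\left[-x^2\left(b_2-\frac{\mu^2b_2^2}{b_1+b_2}\right)\right]\right\rangle .
\ee

\emph{Lower bound.} Take $F_-=e^{-y}$ with $y=x^2/s^2$. Then $\Delta[F_-]=s\sqrt{\pi/8}\,e^{-y}H(y)$, where $H(y)=\langle e^{\mu^2y/2}\rangle$. The inequality $F_-\le T[F_-]$ becomes
\be\label{Q}
s\le\sqrt{\pi/8}\;Q(y),\qquad Q(y)=H(y)\,\frac{1-e^{-y}}{y}.
\ee
Equality for all $y$ is impossible, since $Q=1-y/5+O(y^2)$. Hence $F$ is not a Gaussian.

We claim that $Q>4/5$. The Taylor coefficients of $H$ are positive, and $y/(1-e^{-y})\le1+y/2+y^2/12$. Keeping five terms of $H$, it suffices to show that
\[
P(y)=\frac15-\frac{y}{10}-\frac{11y^2}{840}+\frac{y^3}{144}+\frac{y^4}{1408}>0\qquad(y\ge0).
\]
On $[0,1]$ this is evident. On $[1,\infty)$ the polynomial is convex, with $P(2.43)>0.004$ and $0<P'(2.43)<0.001$. Its tangent at $2.43$ is therefore positive on $[1,\infty)$, and so is $P$.

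With $s=\frac45\sqrt{\pi/8}$ we get $F\ge T[F_-]>F_-$. Since $\int_0^\infty F_-^2dx=\pi/10$, it follows that $R>2/5$.

\emph{Upper bound.} Take $F_+=(1+z)^{-5}$ with $z=x^2/s^2$. This is the mean of $e^{-bz}$ over a gamma variable $b$ of shape $5$. For two independent such variables, $B=b_1+b_2$ is gamma of shape $10$, and $t=b_2/B$ is an independent beta$(5,5)$ variable. The variable $u=4t(1-t)$ is then beta$(5,\frac12)$.

We use $\mu^2\le1$ in Eq.~(\ref{gauss}) and average over $B$. With $v=z/4$ this gives
\[
\Delta[F_+]\le s\,a\;\mathbb{E}\,(1+vu)^{-19/2},\qquad
a=\frac{\sqrt\pi\,\Gamma(19/2)}{2\,\Gamma(10)}=\frac{12155\,\pi}{131072}.
\]
The expectation is ${}_2F_1(\frac{19}2,5;\frac{11}2;-v)$. By Euler's transformation it equals $(1+v)^{-9}P_1(v)$, where
\[
P_1={}_2F_1(-4,\tfrac12;\tfrac{11}2;-v)=1+\frac{4v}{11}+\frac{18v^2}{143}+\frac{4v^3}{143}+\frac{7v^4}{2431}.
\]
Also $F_+/(1-F_+)=1/[5zP_2(v)]$, where
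\[
P_2=1+8v+32v^2+64v^3+\frac{256}{5}v^4 .
\]
Choose $s=5a$. Then $F_+\ge T[F_+]$ follows from $P_1P_2\le(1+v)^9$, and this holds coefficient by coefficient:
\begin{center}
\begin{tabular}{l|rrrrrrrrr}
power of $v$&0&1&2&3&4&5&6&7&8\\ \hline
$P_1P_2$, rounded up\ &\ 1&\ 8.4&\ 35.1&\ 76.7&\ 78.8&\ 27.6&\ 8.4&\ 1.7&\ 0.2\\
$(1+v)^9$&1&9&36&84&126&126&84&36&9
\end{tabular}
\end{center}
Since $\int_0^\infty F_+^2dx=sa=5a^2$, we obtain $R\le20a^2/\pi<0.541$.

The iterates $T^j[F_-]$ increase and the iterates $T^j[F_+]$ decrease. Both limits are nonzero solutions of Eq.~(\ref{scal}), so both equal $F$. This determines $R$ from both sides to any desired accuracy.

\subsection{The Percus-Yevick structure}

Put $\epsilon=1-\eta$. For $0<\eta<1$ the Percus-Yevick solution \cite{PY} has a positive continuous $S$, and $h(r)=-1$ for $r<1$. The function $c(r)$ vanishes for $r>1$, and inside the core
\be\label{PY}
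c(r)=-\lambda+6\eta g^2r-\frac{\eta\lambda}{2}r^3,\qquad
\lambda=\frac{(1+2\eta)^2}{\epsilon^4},\quad g=\frac{1+\eta/2}{\epsilon^2}.
\ee
We show that it is strongly coupled as $\epsilon\to0$, with $\kappa=\epsilon^{-3/2}$. Here $\Lambda$ is of order $\epsilon^{-4}$.

From Eq.~(\ref{PY}), $c(1^-)=-g$ and $c'(1^-)=9\eta(1+\eta)/2\epsilon^3$, while all the coefficients are $O(\epsilon^{-4})$. Integration by parts in $c(k)=(4\pi/k)\int_0^1rc(r)\sin kr\,dr$ gives, for $k\ge1$,
\be\label{PYk}
k^2c(k)=4\pi g\cos k+O(\epsilon^{-3}k^{-1}+\epsilon^{-4}k^{-2}).
\ee
For $k\ge\kappa$ the error is $O(\epsilon^{1/2}g)$, and $\rho c(k)=O(\epsilon)$. This proves Eq.~(\ref{C1}).

The peaks of $S$ are controlled by the hard core alone. Let $\chi=\zeta*\zeta$, where $\zeta\ge0$ is a nonzero smooth radial function supported in $r<1/2$. Then $\hat\chi\ge0$, and $\hat\chi$ is bounded away from zero for $k\le1$. For $\kappa\ge1$ the function $\chi(\kappa r)$ is supported in the core, so Parseval's identity gives
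\[
\int\frac{d{\bf k}}{(2\pi)^3}S(k)\,\kappa^{-3}\hat\chi(k/\kappa)=\chi(0)-\rho\int d{\bf r}\,\chi(\kappa r)\le\chi(0).
\]
Hence $\int_0^\kappa k^2S\,dk\le C\kappa^3=o(\Lambda^3)$.

Next, $(\rho c)^2S=S-1-\rho c\le S+\rho|c|$. We use Eq.~(\ref{PYk}) for $k\ge1$ and $|c(k)|\le C\epsilon^{-4}$ for $k\le1$. The result is
\[
\int_0^\kappa w\,dk\le C\left(\kappa^5+\epsilon^{-2}\kappa^3+\epsilon^{-3}\kappa^2+\epsilon^{-4}\kappa\right)=O(\epsilon^{-15/2})=o(\Lambda^2).
\]
This proves Eq.~(\ref{C2}).

\subsection{Structures approaching jamming}

The theorem does not require $\eta\to1$. Near jamming, $\eta$ stays below close packing while the pair distribution develops a contact peak of height $g$ and width $1/g$ \cite{IB}. We describe such a peak as follows.

Let $\rho$ stay between two positive constants and let $g\to\infty$. Let $h=-1$ in the core. Suppose that $\psi(r)=rh(r)$ is twice continuously differentiable on $[1,\infty)$, that $\psi(1)=g-1$, and that $\psi$ and $\psi'$ vanish at infinity. Suppose also that
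\be
\int_1^\infty r|\psi|\,dr\le C,\qquad |\psi'(1)|+\int_1^\infty|\psi''|\,dr\le Cg^2,\qquad S(k)\ge\frac{1}{Cg^3}.
\ee
The first condition gives $|h(k)|\le C\min(1,1/k)$. The second gives, after two integrations by parts,
\[
k^2h(k)=4\pi g\cos k+O(g^2/k).
\]
Since $c=h/S$, Eq.~(\ref{C1}) holds with $\kappa=g^{3/2}$.

There is a constant $k_0$ such that $S\ge1/2$ for $k\ge k_0$. The function $w=\rho k^4h^2/6\pi^2S$ is then at most $Cg^3$ for $k\le k_0$, at most $Ck^2$ for $k_0\le k\le g$, and at most $Cg^2$ for $k\ge g$. The two integrals in Eq.~(\ref{C2}) are therefore $O(g^{7/2})$ and $O(g^{9/2})$. As $\Lambda$ is of order $g^2$, the sequence is strongly coupled, and the same $F$ and $R$ apply.

\subsection{The Bernal lattice}

In Ref.~\cite{PBD} the sites have the distribution $g_s(R)=g_B(0.97R)$, where $g_B$ is the Bernal pair distribution. The factor $0.97$ is kept fixed as $\eta$ varies. So $g_s$ vanishes for $R<1+\delta$, with a fixed gap $\delta\simeq0.03$.

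Consider any lattice with a gap $\delta>0$, for which the integral of $\rho g_s$ over every unit ball is at most $N_0$. For Percus-Yevick input at any $\eta$, and for either value of $\theta$, every stationary point of Eq.~(\ref{free}) satisfies
\be\label{gap}
\alpha\le\frac{4}{\delta^2}\ln(17N_0g^2).
\ee

To prove this, let ${\bf Z}$ be a standard normal vector in three dimensions. The function $c(r)$ is nondecreasing, because $c'(r)\ge c'(1^-)>0$ in the core and $c(1^-)<0$. Hence the self term $-\frac\theta2\,\mathbb{E}\,c(|{\bf Z}|/\sqrt\alpha)$ is nondecreasing in $\alpha$.

The last term of Eq.~(\ref{free}) is $-\frac12\int\phi_{\alpha/2}(u)E({\bf u})\,d{\bf u}$, where
\[
E({\bf u})=\rho\int d{\bf R}\,g_s(R)\,c(|{\bf R}-{\bf u}|).
\]
This function vanishes for $u<\delta$, and $|E|\le N_0\lambda$. Differentiating the Gaussian, we find
\[
\alpha{\cal F}'\ge\frac32-\frac{N_0\lambda}{4}\,\mathbb{E}\left[(3+|{\bf Z}|^2)\,e^{(|{\bf Z}|^2-\alpha\delta^2)/4}\right]
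=\frac32\left[1-3\sqrt2\,N_0\lambda\,e^{-\alpha\delta^2/4}\right].
\]
Since $\lambda\le4g^2$, Eq.~(\ref{gap}) follows.

Now compare with Eq.~(\ref{aMlim}), keeping $N_0$ bounded. If the fixed gap prescription is continued to large $g$, the ratio of the DFT value of $\alpha$ to $\aM$ is $O(g^{-4}\ln g)$. To keep the two comparable, the gap would have to shrink at least as fast as $g^{-2}\sqrt{\ln g}$.

\section{Discussion}

The same function $w(k)$ enters the static equation (\ref{stat}) and the dynamic equation (\ref{aM}). At strong coupling both integrals are dominated by wave numbers of order $\eta g^2$, where the contact value is the only remaining trace of the liquid structure. This is why the two localization parameters stay proportional and why their ratio is universal. They do not become equal. In the limit, $\aD$ exceeds $\aM$ by a factor between $1.84$ and $2.5$. The proportionality also depends on the choice of sites, since it fails for a lattice with a fixed gap.

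The Gaussian closure puts $f=f_s=e^{-q^2/2\alpha}$ in Eq.~(\ref{aM}) and gives $R=1/2$. We have shown that its first assumption, $f=f_s$, becomes exact in the limit, and that its second, the Gaussian shape, does not. The true limit of $\aM$ lies between $0.80$ and $1.09$ times the Gaussian value. This accounts for the agreement between the two that was seen numerically in Ref.~\cite{IB}. Our bounds do not decide whether $R$ is above or below $1/2$.

The condition on the cutoff matters. If $k_c=o(\Lambda)$, then $2\aM\le\int_0^{k_c}w\,dk=o(\Lambda^2)$, and the ratio tends to zero. With Percus-Yevick input, $\Lambda$ is already about $42$ at $\eta=0.525$ and about $101$ at $\eta=0.60$. A numerical comparison of the two theories should therefore use a cutoff that grows with $\eta g^2$.

The theorem is asymptotic. We have not bounded the corrections at the packing fractions studied in Ref.~\cite{PBD}, and we have not treated the Verlet-Weis correction or the modified vertex used there. The results also concern the two theories and not the exact hard sphere system, whose simulated cage shrinks more slowly near jamming than MCT predicts \cite{IB}. Equation (\ref{aMlim}) shows that this discrepancy belongs to the full mode coupling equations, and Eq.~(\ref{aD}) shows that the density functional model with liquid sites shares it.

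\begin{thebibliography}{99}
\bibitem{RY} T. V. Ramakrishnan and M. Yussouff, Phys. Rev. B {\bf 19}, 2775 (1979).
\bibitem{SSW} Y. Singh, J. P. Stoessel, and P. G. Wolynes, Phys. Rev. Lett. {\bf 54}, 1059 (1985).
\bibitem{KD} C. Kaur and S. P. Das, Phys. Rev. Lett. {\bf 86}, 2062 (2001).
\bibitem{BGS} U. Bengtzelius, W. G\"otze, and A. Sj\"olander, J. Phys. C {\bf 17}, 5915 (1984).
\bibitem{Gotze} W. G\"otze, \emph{Complex Dynamics of Glass-Forming Liquids} (Oxford University Press, Oxford, 2009).
\bibitem{KW} T. R. Kirkpatrick and P. G. Wolynes, Phys. Rev. A {\bf 35}, 3072 (1987).
\bibitem{PBD} L. Premkumar, N. Bidhoodi, and S. P. Das, \emph{Linking density functional and mode coupling models for supercooled liquids}, arXiv:1512.07588.
\bibitem{SY} K. S. Schweizer and G. Yatsenko, J. Chem. Phys. {\bf 127}, 164505 (2007).
\bibitem{IB} A. Ikeda and L. Berthier, Phys. Rev. E {\bf 88}, 052305 (2013); arXiv:1307.3171.
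\bibitem{IM} A. Ikeda and K. Miyazaki, Phys. Rev. Lett. {\bf 104}, 255704 (2010); arXiv:1003.5472.
\bibitem{SS} B. Schmid and R. Schilling, Phys. Rev. E {\bf 81}, 041502 (2010).
\bibitem{BF} J. Bergenholtz and M. Fuchs, Phys. Rev. E {\bf 59}, 5706 (1999).
\bibitem{GS} W. G\"otze and L. Sj\"ogren, J. Math. Anal. Appl. {\bf 195}, 230 (1995).
\bibitem{BN} H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. {\bf 22}, 1 (1991).
\bibitem{BP} G. Barles and B. Perthame, SIAM J. Control Optim. {\bf 26}, 1133 (1988).
\bibitem{PY} M. S. Wertheim, Phys. Rev. Lett. {\bf 10}, 321 (1963); J. Math. Phys. {\bf 5}, 643 (1964); E. Thiele, J. Chem. Phys. {\bf 39}, 474 (1963).
\end{thebibliography}

\end{document}
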